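\documentclass[reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{Def}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fF}{\mathfrak{F}}
\newcommand{\fK}{\mathfrak{K}}
\newcommand{\fd}{\mathfrak{d}}
\DeclareMathOperator{\CT}{CT}
\DeclareMathOperator{\hgt}{ht}

\title{Cherednik kernels with prescribed poles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
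We count the meromorphic kernels which realize the duality of the double affine Hecke algebra of type $C^\vee C_n$. Apart from the poles of two Gaussians, the poles of any such kernel are bounded by an invariant theta function. For a theta function of bidegree $(k,l)$ the kernels form a space of dimension $\binom{n+2kl+k+l}{n}$. This holds for $0<|q|<1$ and for all nonzero complex values of the five Hecke parameters. The case $k=l=0$ removes the genericity and positivity assumptions from Stokman's existence and uniqueness theorem for the Cherednik kernel.
\end{abstract}
\maketitle

\noindent{\bf Contents.}
\begin{enumerate}
\item[{\S 1}] Introduction.
\item[{\S 2}] The double affine Hecke algebra.
\item[{\S 3}] The modules generated by Gaussians.
\item[{\S 4}] The construction of the kernels.
\item[{\S 5}] Regular parameters.
\item[{\S 6}] Contiguity.
\item[{\S 7}] The classification of the kernels.
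\end{enumerate}

\section{Introduction}

The kernel of the classical Fourier transform is determined, up to a constant, by the fact that it turns differentiation in one variable into multiplication by the other. For $q$-difference operators this rigidity is lost, since a solution may be multiplied by an elliptic function. Uniqueness then has to come from a restriction on the poles, and one meets a question of Riemann-Roch type: how many kernels are there with prescribed poles?

For Dunkl operators the dependence of the kernel on the parameters, and the singular parameters, were determined by Opdam \cite{O} and by Dunkl, de Jeu and Opdam \cite{DJO}. Difference analogues of the kernel were introduced by Cherednik \cite{C} for reduced root systems, and by Stokman \cite{S2} for the affine root system of type $C^\vee C_n$. Stokman considers meromorphic functions $K(\gamma,x)$ such that
\begin{enumerate}
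\item[{\bf i)}] $K(\gamma,x)/G_{\sigma\tau}(\gamma)G_\tau(x)$ is analytic, for two explicit Gaussians $G_{\sigma\tau}$, $G_\tau$;
\item[{\bf ii)}] every element $h$ of the double affine Hecke algebra acts on $x$ as its dual $\psi(h)$ acts on $\gamma$.
\end{enumerate}
He proves in \cite[Thm.~5.17]{S2} that they form a one-dimensional space when $0<q<1$, $0<t\le1$ and the other four parameters are generic. This space is spanned by the \emph{Cherednik kernel}, which is constructed as a series in Macdonald-Koornwinder polynomials. The later treatment \cite{S3} assumes that all parameters lie in $(0,1)$. Condition {\bf ii)} has been studied by way of the bispectral quantum Knizhnik-Zamolodchikov equations \cite{MS}, \cite{S3}, \cite{S4}. Their meromorphic solutions form a space of dimension $2^nn!$ over the field of periodic functions, but this does not tell how many solutions have given poles.

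In the present paper we drop the conditions on the parameters as well as the condition {\bf i)}. We show that every meromorphic solution of {\bf ii)} satisfies {\bf i)} after multiplication by an invariant theta function $\Xi(\gamma,x)$. If $\Xi$ has degree $k$ in $x$ and degree $l$ in $\gamma$, then the space $\cK_\alpha(\Xi)$ of these solutions satisfies
\begin{equation}\label{main}
\dim\cK_\alpha(\Xi)=\fd(k,l):=\binom{n+2kl+k+l}{n}.
\end{equation}
Here $0<|q|<1$, and the five Hecke parameters are arbitrary nonzero complex numbers (Theorem \ref{mainthm}). In particular the Cherednik kernel exists and is unique for all parameters, including those at which the Macdonald-Koornwinder polynomials have poles. It can be normalized so that it is analytic in the parameters and never identically zero. For $kl>0$ the space is larger than the one obtained by multiplying the Cherednik kernel by quotients $\Xi'/\Xi$ of theta functions.

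We also determine the exact set of parameters for which, at every single point $\gamma$, the eigenvalue equations in $x$ already characterize the Cherednik kernel (Theorem \ref{spectral}). We call these parameters \emph{regular}. So there are singular parameters for the spectral problem, whereas there are none for \eqref{main}.

The proof has three steps. We first count the invariant bilinear forms on two modules of Laurent polynomials, which is a problem in algebra. Next we show that the values of such a form are the Fourier coefficients of a kernel times the weight function. This proves \eqref{main} for regular parameters. Finally, shift operators reduce arbitrary parameters to regular ones.

Several ingredients have precedents. Affine Hecke algebras acting on Laurent polynomials at nonzero level occur in \cite{KMS}. Cherednik and Ma \cite{CM} relate coinvariants of higher level to spaces of invariant theta functions, and the case $l=0$ of Proposition \ref{forms} is of that kind. For rational Cherednik algebras, an invariant form is represented by a weight function for all parameters in \cite{SA}. The hypersurfaces of singular parameters are those on which Kasatani \cite{Ka} found the polynomial representation to be reducible. For $|t|<1$, an elliptic counterpart of the continuation in Proposition \ref{constant} is due to Rains \cite{R}.

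Section 2 fixes the notation and Section 3 contains the algebraic count. The kernels are constructed in Section 4. Regular parameters are treated in Section 5 and the shift operators in Section 6. The main theorem follows in Section 7.

\section{The double affine Hecke algebra}

\subsection{Difference reflection operators}
We follow the conventions of \cite{S2}. Let $\cP$ be the manifold of all
\[\alpha=(t_0,u_0,t_n,u_n,t,q^{\frac12})\in(\C^\times)^6,\qquad |q|<1,\]
and let $\cR$ be the ring of Laurent polynomials in these six parameters. For $n=1$ the parameter $t$ plays no role. Interchanging $t_0$ with $u_n$ gives $\alpha_\sigma$, interchanging $t_0$ with $u_0$ gives $\alpha_\tau$, and $\alpha_{\sigma\tau}=(\alpha_\sigma)_\tau$. An index $\sigma$, $\tau$ or $\sigma\tau$ on an object indicates the corresponding change of parameters. Put
\[(a,b,c,d)=(t_nu_n,\,-t_n/u_n,\,q^{\frac12}t_0u_0,\,-q^{\frac12}t_0/u_0),\qquad\tilde a=t_0t_n.\]
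For $\alpha_\tau$ this quadruple is $(a,b,c,q/d)$, and for $\alpha_\sigma$ it is $(\tilde a,ab/\tilde a,ac/\tilde a,ad/\tilde a)$.

Let $X=(\C^\times)^n$, and let $\cA\subset\cO$ be the Laurent polynomials and the analytic functions on $X$. We write $\CT$ for the mean over the compact torus $\mathbb T^n\subset X$. For $\lambda\in\Lambda=\Z^n$ put $|\lambda|=\sum_i|\lambda_i|$.

Let $\Sigma=\{\pm\epsilon_i\pm\epsilon_j\}_{i<j}\cup\{\pm2\epsilon_i\}$ and $R=\Sigma+\Z\delta$. The simple roots are $a_0=\delta-2\epsilon_1$, $a_i=\epsilon_i-\epsilon_{i+1}$ ($0<i<n$) and $a_n=2\epsilon_n$. They determine $\Sigma_+$ and $R_\pm$. For $\beta=\lambda+m\delta$ we write $\beta(0)=m$ and $x^\beta=q^mx^\lambda$. The affine Weyl group $\cW=W_0\ltimes\Lambda$, with simple reflections $r_0,\dots,r_n$, acts on $X$ in such a way that $w(x^\beta)=x^{w\beta}$. Thus $r_0$ replaces $x_1$ by $q/x_1$, and $\epsilon_i\in\Lambda$ replaces $x_i$ by $qx_i$. By Dedekind's lemma, an operator $\sum_wh_ww$ with meromorphic coefficients which annihilates $\cA$ is zero.

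Define $\nu_\beta\in\cA$ for $\beta\in R$ by $\nu_{w\beta}=w\nu_\beta$ and
\[\nu_{a_0}=(1-c/x_1)(1-d/x_1),\quad\nu_{a_i}=1-t^2x_i/x_{i+1},\quad\nu_{a_n}=(1-ax_n)(1-bx_n).\]
With $t_i=t$ for $0<i<n$, put
\[c_\beta=\frac{\nu_\beta}{1-x^\beta},\qquad\Delta=\prod_{\beta\in R_+}c_\beta^{-1},\qquad T_j=t_j+t_j^{-1}c_{a_j}(r_j-1).\]
Then $T_j-T_j^{-1}=t_j-t_j^{-1}$, and reduced expressions define $T_w$ and $t_w$. Let $H_0\subset H\subset\cH$ be the algebras generated by $T_1,\dots,T_n$, by $T_0,\dots,T_n$, and by $H$ and $\cA$. The double affine Hecke algebra $\cH$ preserves $\cA$ and $\cO$. Since $\nu_{a_j}r_j\in\cH$, we have
\begin{equation}\label{intertwiner}
\nu_ww\in\cH,\qquad\nu_w:=\prod_{\beta\in R_+\cap wR_-}\nu_\beta\qquad(w\in\cW).
\end{equation}
Put $U=T_1\cdots T_n\cdots T_1$, $Y_1=UT_0$ and $Y_{i+1}=T_i^{-1}Y_iT_i^{-1}$. We use the following standard facts, see \cite{Sa}, \cite{S1}, \cite{M}. They hold over $\cR$ and at each point of $\cP$.
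\begin{enumerate}
\item[(H1)] The $Y_i$ commute. The $T_wY^\mu$ ($w\in W_0$, $\mu\in\Lambda$) form a basis of $H$, and the $x^\lambda T_wY^\mu$ form a basis of $\cH$. For $z\in\cA_+:=\cA^{W_0}$ the element $z(Y)$ is central in $H$.
\item[(H2)] There is an anti-isomorphism $\psi:\cH\to\cH_\sigma$, with inverse $\psi_\sigma$, such that $\psi(x_i)=(Y_i^\sigma)^{-1}$, $\psi(T_i)=T_i^\sigma$ and $\psi(Y_i)=\gamma_i^{-1}$ for $1\le i\le n$. Here and below $\gamma$ is the variable on which $\cH_\sigma$ acts.
\item[(H3)] The $Y_i$ act triangularly on the monomials, for a partial order in which each monomial has finitely many predecessors. The diagonal entry of $Y_i$ at $x^\lambda$ is $s_{\lambda,i}=q^{\lambda_i}(t_0t_nt^{2m_i})^{\pm1}$. The sign is $+$ if and only if $\lambda_i\ge0$, and $(m_1,\dots,m_n)$ is a permutation of $(n-1,\dots,0)$, trivial for $\lambda=0$.
\end{enumerate}
For $h=\sum_wh_ww$ let $h^t=\sum_ww^{-1}\circ h_w$. As $c_{a_j}\Delta$ is $r_j$-invariant,
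\begin{equation}\label{iota}
\iota(h)=\Delta^{-1}h^t\Delta
\end{equation}
is the anti-involution of $\cH$ which fixes all $T_j$ and $x_i$. We put $Z_i=\iota(Y_i^{-1})$.

\subsection{Gaussians and theta functions}
We write $(z_1,\dots,z_m)_\infty=\prod_i\prod_{j\ge0}(1-z_iq^j)$. The Gaussian is $G(x)=\prod_i(dx_i,d/x_i)_\infty^{-1}$. By the computation in \cite[Prop.~2.11]{S2},
\begin{equation}\label{gauss}
GT_0G^{-1}=q^{-\frac12}x_1(T_0^\tau)^{-1},\qquad G\cH G^{-1}=\cH_\tau.
\end{equation}
A \emph{theta function of degree} $k\ge0$ is a nonzero $W_0$-invariant $\Theta\in\cO$ with $r_0\Theta=(x_1^2/q)^k\Theta$. An example is $\prod_i(-q^{\frac12}x_i,-q^{\frac12}/x_i)_\infty^{2k}$. We have $\Theta T_0\Theta^{-1}=x_1^{-k}T_0x_1^k$. Hence the functions
\[\Gamma=G_\tau/\Theta,\qquad g=\Theta/G\]
satisfy
\begin{equation}\label{conj}
\Gamma^{-1}\cH\Gamma=\cH_\tau=g^{-1}\cH g,\qquad\Gamma g\Delta=\Delta_\tau.
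\end{equation}
In particular $\cO\Gamma$ and $M_k:=\cA g$ are $\cH$-modules. Up to isomorphism they depend on $\Theta$ only through $k$, and $M_k$ is defined over $\cR$. In the variable $\gamma$ we use a theta function $\Theta'$ of degree $l$, and we write $\Gamma_\sigma=G_{\sigma\tau}/\Theta'$ and $M_l^\sigma=\cA\Theta'/G_\sigma$.

\subsection{Kernels}
A subscript $x$ or $\gamma$ on an operator indicates the variable on which it acts. A theta function of \emph{bidegree} $(k,l)$ is a nonzero analytic function $\Xi(\gamma,x)$ which transforms like $\Theta'(\gamma)\Theta(x)$ under $\cW\times\cW$.

\begin{Def}
A kernel for $\alpha\in\cP$ is a meromorphic function $K(\gamma,x)$ on $X\times X$ such that $h_xK=\psi(h)_\gamma K$ for all $h\in\cH$. We denote by $\cK_\alpha(\Xi)$ the space of kernels for which $\Xi(\gamma,x)K(\gamma,x)/G_{\sigma\tau}(\gamma)G_\tau(x)$ is analytic.
\end{Def}

Multiplication by a $\cW\times\cW$-invariant function preserves kernels. So $\dim\cK_\alpha(\Xi)$ depends on $\Xi$ only through its bidegree, and to compute it we may take $\Xi=\Theta'\Theta$.

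\section{The modules generated by Gaussians}

In this section we work over $\cR$, unless a point $\alpha$ is specified. Let $\mathbf 1\in\cP$ be a point at which the five Hecke parameters equal $1$, and let $\mathfrak m\subset\cR$ be its maximal ideal. Put $\bar k=2k+1$ and $\bar l=2l+1$. The module $M_k$ has the basis $e_\lambda=x^\lambda g$. The $e_\lambda$ with $\max_i|\lambda_i|\le k$ span an $H_0$-submodule $V_k$ of rank $\bar k^n$. Likewise we have $e'_\mu\in M_l^\sigma$ and $V_l^\sigma\subset M_l^\sigma$. At the point $\mathbf 1$ we have $T_j=r_j$, the operator $Z_i$ is the translation by $\epsilon_i$, and
\begin{equation}\label{atone}
Z_ie_\lambda=q^{\lambda_i-\bar k/2}e_{\lambda-\bar k\epsilon_i}.
\end{equation}

\subsection{A recurrence}
Put $\xi_0=-\epsilon_1$, $\xi_n=\epsilon_n$, and $\xi_j=a_j$ for $0<j<n$. For $\lambda\in\Lambda$ put $m_0=2\lambda_1-\bar k$, and $m_j=-\langle\lambda,a_j\rangle$ for $j\ge1$. All $m_j$ are $\le0$ if and only if $\lambda$ lies in
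\[\Lambda_k^+=\{\lambda\,|\,k\ge\lambda_1\ge\dots\ge\lambda_n\ge0\}.\]
Suppose that $m=m_j>0$. Carrying out the division by $1-x^{a_j}$ in $T_je_{\lambda+m\xi_j}$ gives
\begin{equation}\label{rec}
\kappa_0^{-1}e_\lambda=\eta^m\,T_je_{\lambda+m\xi_j}+\sum_{i=1}^{m-1}(\kappa_i-\kappa_i^{-1})\eta^i\,e_{\lambda+i\xi_j}.
\end{equation}
Here $\kappa_i$ depends only on the parity of $i$, and $(\kappa_0,\kappa_1,\eta)$ equals $(u_0,t_0,q^{\frac12})$ for $j=0$, $(t,t,1)$ for $0<j<n$, and $(t_n,u_n,1)$ for $j=n$. For $j=0$ one uses that, with $z=q^{\frac12}/x_1$,
\[g^{-1}T_0g=\frac{t_0-t_0^{-1}+(u_0-u_0^{-1})z}{1-z^2}+\frac{u_0^{-1}z^{-1}-t_0+t_0^{-1}-u_0z}{1-z^2}\,z^{-2k}r_0.\]
Since $|q|<1$, the coefficients in \eqref{rec} are bounded independently of $\lambda$.

We use \eqref{rec} for induction on the height
\[\hgt(\lambda)=\sum_{\beta\in\Sigma_+}\bigl|\langle\lambda,\beta\rangle-\tfrac12\bigr|.\]
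Let $I(\lambda)$ be the set of points $\lambda+i\xi_j$, with $1\le i\le m$ if $j\ge1$, and with $1\le i\le m+2k$ if $j=0$. Single out in $\hgt$ the term $\beta=a_j$ if $j\ge1$, and the term $\beta=2\epsilon_1$ if $j=0$. The sum of the other terms is convex, and it is invariant under $r_j$, respectively under $\lambda_1\mapsto1-\lambda_1$. So on $I(\lambda)$ it does not exceed its value at $\lambda$. The term singled out is smaller on $I(\lambda)$ than at $\lambda$ by a positive integer, and it takes each value at most twice. Therefore the height drops by at least one on $I(\lambda)$, and
\begin{equation}\label{height}
\sum_{\mu\in I(\lambda)}\rho^{\hgt(\mu)}\le\frac2{\rho-1}\,\rho^{\hgt(\lambda)}\qquad(\rho>1).
\end{equation}

\begin{lem}\label{growth}
Fix $\alpha\in\cP$. Let $\phi$ be a linear map from $M_k$ to a finite-dimensional normed space, and let $A_0,\dots,A_n,A'$ be endomorphisms of that space such that
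\[\phi(T_0v)=A_0\phi(v)+A'\phi(x_1^{-1}v),\qquad\phi(T_jv)=A_j\phi(v)\quad(j\ge1).\]
Assume that $A'=0$ or $k\ge1$. Then $\|\phi(e_\lambda)\|\le C^{1+|\lambda|}\max_{\mu\in\Lambda_k^+}\|\phi(e_\mu)\|$, where $C$ is locally bounded as a function of $\alpha,A_0,\dots,A_n,A'$.
\end{lem}
\begin{proof}
If $j=0$ and $k\ge1$, then $I(\lambda)$ contains $\lambda+m\xi_0-\epsilon_1$. So for $\lambda\notin\Lambda_k^+$, formula \eqref{rec} gives $\|\phi(e_\lambda)\|\le C_0\sum_{\mu\in I(\lambda)}\|\phi(e_\mu)\|$ with $C_0$ independent of $\lambda$. By \eqref{height} with $\rho=2C_0+1$ and by induction, the estimate holds with $\rho^{\hgt(\lambda)}$ in place of $C^{1+|\lambda|}$.
\end{proof}

\subsection{Freeness}

\begin{prop}\label{free}
The $e_\mu\in V_k$ form a basis of $M_k$ over $\cR[Z_1^{\pm1},\dots,Z_n^{\pm1}]$.
\end{prop}
\begin{proof}
By \eqref{rec} and induction, $M_k=HV_k$. By (H1) we have $H=\cR[Z^{\pm1}]H_0$, so the map $\cR[Z^{\pm1}]\otimes V_k\to M_k$ is onto. It is bijective at the point $\mathbf 1$ by \eqref{atone}. As $M_k$ is free over $\cR$, the kernel $N$ of the map satisfies $N=\mathfrak mN$. Since $N$ lies in a free $\cR$-module and $\bigcap_j\mathfrak m^j=0$, we get $N=0$.
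\end{proof}

Recall that $\cA$ is free of rank $|W_0|$ over $\cA_+$. We may therefore fix a finite basis of $M_k$ over the central subalgebra $\{z(Z)\,|\,z\in\cA_+\}$ of $H$. Evaluating the coordinates at $(\alpha,\gamma)\in\cP\times X$ gives linear functionals on $M_k$, which we call the \emph{coordinate functionals}. They form a basis of the dual of
\[M_k[\gamma]=M_k\big/\textstyle\sum_{z\in\cA_+}\bigl(z(Z)-z(\gamma)\bigr)M_k.\]
The $T_j$ act on them by matrices of Laurent polynomials in $(\alpha,\gamma)$, so Lemma \ref{growth} applies with $A'=0$. In particular, in the expansion given by Proposition \ref{free} we have
\begin{equation}\label{pbound}
e_\lambda=\sum_{e_\mu\in V_k}p_{\lambda\mu}(Z)e_\mu,\qquad|p_{\lambda\mu}(\gamma)|\le C^{1+|\lambda|},
\end{equation}
uniformly on compact subsets of $\cP\times X$.

\subsection{Invariant forms}
Let $\omega=\iota_\sigma\circ\psi\circ\iota$. This anti-isomorphism has inverse $\omega_\sigma$, and
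\[\omega(x_i)=Z_i^\sigma,\quad\omega(Z_i)=\gamma_i,\quad\omega(T_i)=T_i^\sigma\quad(i\ge1),\qquad\omega(T_0)=U_\sigma^{-1}\gamma_1^{-1}.\]
A bilinear form $B$ on $M_k\times M_l^\sigma$ is called \emph{invariant} if $B(hv,v')=B(v,\omega(h)v')$ for all $h\in\cH$. The invariant forms at $\alpha$ are the functionals on the specialization of the $\cR$-module
\[Q=M_l^\sigma\otimes_{\cH}M_k,\]
where $\cH$ acts on $M_l^\sigma$ from the right through $\omega$.

\begin{prop}\label{forms}
Let $(k,l)\ne(0,0)$.\\
{\bf a)} The $\cR$-module $Q$ is free of rank $\fd=\fd(k,l)$.\\
{\bf b)} Each $\cR$-valued invariant form $B$ satisfies $|B(e_\lambda,e'_\mu)|\le C^{1+|\lambda|+|\mu|}$, uniformly on compact subsets of $\cP$.
\end{prop}
\begin{proof}
By symmetry we may assume that $k\ge1$. We write $[v,v']\in Q$ for the class of $v'\otimes v$.

{\bf a)} We first find $\fd$ generators. The quadratic relation gives $\omega(T_0)=\gamma_1U_\sigma+t_0-t_0^{-1}$. By \eqref{rec} with $j=0$ and $m=1$ we have $\gamma_1V_l^\sigma\subset V_l^\sigma+T_0^\sigma V_l^\sigma$. Moreover,
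\[[v,T_0^\sigma v']=[U^{-1}x_1^{-1}v,v']=[x_1^{-1}v,U_\sigma^{-1}v'].\]
So there are endomorphisms $A_0,A'$ of $V_l^\sigma$ such that
\begin{equation}\label{reduce}
[T_0v,v']=[v,A_0v']+[x_1^{-1}v,A'v'],\qquad[T_jv,v']=[v,T_j^\sigma v']\quad(j\ge1)
\end{equation}
for $v\in M_k$ and $v'\in V_l^\sigma$. By Proposition \ref{free}, $Q$ is spanned by $[M_k,V_l^\sigma]$. By \eqref{rec}, \eqref{reduce} and induction on the height, it is spanned by the $[e_\lambda,e'_\mu]$ with $\lambda\in\Lambda_k^+$ and $e'_\mu\in V_l^\sigma$. If $j\ge1$ and $r_j\lambda=\lambda$, then $[e_\lambda,T_j^\sigma v']=t_j[e_\lambda,v']$. Applying \eqref{rec} to $e'_\mu$, we may therefore assume in addition that $\langle\mu,a_j\rangle\ge0$ for all such $j$.

The remaining pairs $(\lambda,\mu)$ represent the $W_0$-orbits of $n$-tuples of integral points $(\lambda_i,\mu_i)\in[-k,k]\times[-l,l]$. Up to sign this rectangle has $(\bar k\bar l+1)/2=2kl+k+l+1$ integral points. So there are $\fd$ orbits, and we obtain a surjection $\pi:\cR^{\fd}\to Q$.

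Next we show that $\pi$ is bijective at the point $\mathbf 1$. By \eqref{atone}, an invariant form at $\mathbf 1$ is a function $B(\lambda,\mu)$, invariant under the diagonal action of $W_0$, such that
\begin{align*}
B(\lambda+\bar k\epsilon_i,\mu+\epsilon_i)&=q^{\lambda_i+\bar k/2}B(\lambda,\mu),\\
B(\lambda+\epsilon_i,\mu+\bar l\epsilon_i)&=q^{\mu_i+\bar l/2}B(\lambda,\mu).
\end{align*}
One solution is $q^{\frac12}$ raised to the power $(\bar l\langle\lambda,\lambda\rangle-2\langle\lambda,\mu\rangle+\bar k\langle\mu,\mu\rangle)/(\bar k\bar l-1)$. Division by it identifies the solutions with the $W_0$-invariant functions on $(\Z/(\bar k\bar l-1)\Z)^n$. Up to sign, $\Z/(\bar k\bar l-1)\Z$ also has $(\bar k\bar l+1)/2$ elements. So there are $\fd$ independent solutions, as required.

At $\mathbf 1$ the algebra $\cH$ is a twisted group algebra of $W_0\ltimes(\Lambda\times\Lambda)$. Hence $\operatorname{Tor}_1^{\cH}(M_l^\sigma,M_k)$ is the first homology of this group with values in $M_l^\sigma\otimes_\C M_k$. The group permutes the lines $\C\,e'_\mu\otimes e_\lambda$, with finite stabilizers because $\bar k\bar l\ne1$. So the homology vanishes by Shapiro's lemma.

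Now take, over $\cR$, a free resolution of the $\cH$-module $M_k$. It remains a resolution at $\mathbf 1$, since $\cH$ and $M_k$ are $\cR$-free. Tensoring it with $M_l^\sigma$ gives a complex of free $\cR$-modules with zeroth homology $Q$, whose reduction modulo $\mathfrak m$ has no first homology. This implies $\operatorname{Tor}_1^{\cR}(Q,\cR/\mathfrak m)=0$, and so $\ker\pi=\mathfrak m\ker\pi$. As before we conclude that $\ker\pi=0$.

{\bf b)} By \eqref{reduce}, Lemma \ref{growth} applies to $v\mapsto B(v,\cdot)|_{V_l^\sigma}$. This gives $|B(e_\lambda,e'_{\mu'})|\le C_1^{1+|\lambda|}$ for $e'_{\mu'}\in V_l^\sigma$. For arbitrary $\mu$ we have
\[B(e_\lambda,e'_\mu)=\sum_{\mu'}B\bigl(p^\sigma_{\mu\mu'}(x)e_\lambda,e'_{\mu'}\bigr).\]
By \eqref{pbound} and Cauchy's estimates, the coefficient of $x^{\lambda'}$ in $p^\sigma_{\mu\mu'}$ is at most $C_2^{1+|\mu|}(2C_1)^{-|\lambda'|}$ in modulus. Summation over $\lambda'$ gives the result.
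\end{proof}

\section{The construction of the kernels}

\subsection{Moderate functionals}
Put
\[D_N=\prod_{\beta\in R_+,\ \beta(0)<N}\nu_\beta^\tau\qquad(N\ge0).\]
This is a finite part of the denominator of $\Delta_\tau$.

\begin{Def}
A functional $\phi$ on $M_k$, at a point $\alpha$, is moderate if there is a $\rho\geq1$ such that $\phi(he_\lambda)=O(\rho^{|\lambda|})$ for each $h\in\cH$. A moderate family consists of functionals which depend analytically on $\alpha\in\cP$, or on $(\alpha,\gamma)\in\cP\times X$, and satisfy these estimates locally uniformly.
\end{Def}

The essential point is that $\rho$ does not depend on $h$.

\begin{prop}\label{fourier}
{\bf a)} For a moderate functional $\phi$ there is a unique meromorphic function $f_\phi$ on $X$ such that, for large $N$, the function $D_Ngf_\phi\Delta$ is analytic near $\mathbb T^n$ and
\begin{equation}\label{represent}
\phi(D_Nv)=\CT(D_Nvf_\phi\Delta)\qquad(v\in M_k).
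\end{equation}
The lower bound on $N$ depends only on $\rho$ and $q$.\\
{\bf b)} We have $f_{\phi\circ h}=\iota(h)f_\phi$ for $h\in\cH$.\\
{\bf c)} In a moderate family, $f_\phi/\Gamma$ is jointly analytic in $x\in X$ and in the parameters of the family.
\end{prop}
\begin{proof}
{\bf a)} Let $N>2m$, and let $w$ be the translation by $\xi\in\{\pm m\}^n$. Then $D_N=\nu_w^\tau\,w(p)$ for some $p\in\cA$. The operator $h=g\,\nu_w^\tau w\,p\,g^{-1}$ lies in $\cH$ by \eqref{intertwiner} and \eqref{conj}, and $he_\lambda=q^{\langle\xi,\lambda\rangle}D_Ne_\lambda$. Choosing the signs of $\xi$ opposite to those of $\lambda$, we obtain
\[\phi(D_Ne_\lambda)=O\bigl((|q|^m\rho)^{|\lambda|}\bigr).\]
Hence the series $\Psi_N=\sum_\lambda\phi(D_Ne_{-\lambda})x^\lambda$ converges on
\[X_m=\{x\in X\,|\,|q|^m\rho<|x_i|<|q|^{-m}\rho^{-1}\text{ for all }i\}.\]
For $N'>N$ we have $\Psi_{N'}=(D_{N'}/D_N)\Psi_N$. The sets $X_m$ exhaust $X$, so the quotients $\Psi_N/D_N$ define one meromorphic function $\Psi$ on $X$. Put $f_\phi=\Psi/g\Delta$. Then \eqref{represent} holds. By the uniqueness of Fourier coefficients, $f_\phi$ is already determined by \eqref{represent} with $D_N$ replaced by any nonzero multiple.

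{\bf b)} Write $h=\sum_wh_ww$. Take $m$ so large that $X_m$ contains $\mathbb T^n$ and $w^{\pm1}\mathbb T^n$ for the $w$ which occur, and let $N>2m$. The functions $h_w\,w(g)/g$ are rational. So there is a nonzero $D\in D_N\cA$ with $h_w\,w(DM_k)\subset D_NM_k$ for these $w$. The constant term of a Laurent series is $\cW$-invariant, hence
\[\phi(hDv)=\sum_w\CT\bigl(h_w\,w(Dv)f_\phi\Delta\bigr)=\CT\bigl(Dv\cdot h^t(f_\phi\Delta)\bigr).\]
Now use \eqref{iota}.

{\bf c)} Let $F=f_\phi/\Gamma=\Psi/\Delta_\tau$. The function
\[F\prod_{\beta\in R_+}(1-x^\beta)=\Psi\prod_{\beta\in R_+}\nu_\beta^\tau\]
is jointly analytic by the proof of {\bf a)}. We have to show that it vanishes on the hypersurfaces $x^\beta=1$. By continuity we may assume that no $\nu^\tau_{\beta'}$ vanishes identically on a component of such a hypersurface, because this holds for a dense set of $\alpha$.

By {\bf b)}, all functions in $\cH_\tau F$ have at most simple poles. Suppose that $F$ has a pole along a component of $x^\beta=1$, and choose $w$ with $w\beta=a_j$. Then $F'=\nu_w^\tau\,w(F)\in\cH_\tau F$ has a pole along a component of $x^{a_j}=1$. The reflection $r_j$ fixes this component pointwise and reverses its normal direction. So $(r_j-1)F'$ has a pole there as well, and $T_j^\tau F'$ has a double pole. This is a contradiction.
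\end{proof}

The proof does not use that $R$ is irreducible. It applies without change to the algebra $\cH\otimes\cH_\sigma$, acting on $X\times X$ and on $M_k\otimes M_l^\sigma$.

\begin{lem}\label{moderate}
The coordinate functionals are moderate families. For $(k,l)\ne(0,0)$, so are the $\cR$-valued invariant forms on $M_k\times M_l^\sigma$.
\end{lem}
\begin{proof}
The coordinate functionals are exponentially bounded on the $e_\lambda$, their span is stable under $H$, and $\cH=H\cA$. This proves the first statement.

For an invariant form we have $B(he_\lambda,h'e'_\mu)=B(\omega_\sigma(h')he_\lambda,e'_\mu)$. By (H1) we can expand $\omega_\sigma(h')h$ in the elements $Z^{\mu'}T_wx^{\lambda'}$. This gives a fixed linear combination of terms $B(T_we_{\lambda+\lambda'},e'_{\mu+\mu'})$ with $w\in W_0$. The vector $T_we_\lambda$ involves only basis vectors whose index has norm at most $|\lambda|$, with coefficients of polynomial growth. So Proposition \ref{forms}{\bf b)} gives the estimate with $\rho=2C$.
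\end{proof}

\subsection{The Cherednik kernel}
Let $k=0$, so that $g=G^{-1}$ and $\Gamma=G_\tau$. By Proposition \ref{free} the formula $v=(Lv)(Z)g$ defines a linear bijection $L:M_0\to\cA$. The functionals $\phi_\gamma(v)=(Lv)(\gamma)$ are combinations of coordinate functionals, so they form a moderate family. We define
\[\fF(\gamma,x)=f_{\phi_\gamma}(x)/G_\tau(x),\qquad\fK(\gamma,x)=G_{\sigma\tau}(\gamma)G_\tau(x)\fF(\gamma,x).\]
Explicitly, on any compact set and for $N$ large enough,
\[D_N(x)\Delta_\tau(x)\fF(\gamma,x)=\sum_{\lambda\in\Lambda}L(D_Ne_{-\lambda})(\gamma)\,x^\lambda.\]

\begin{prop}\label{exist}
The function $\fF$ is analytic on $\cP\times X\times X$. For every $\alpha\in\cP$, the function $\fK$ is a nonzero element of $\cK_\alpha(1)$.
\end{prop}
\begin{proof}
Analyticity is Proposition \ref{fourier}{\bf c)}, and $\fF\ne0$ because $L(D_Ng)\ne0$.

By (H1), the $\cH_\tau$-module $\cA$ is induced from the trivial character of $H_\tau$. So by \eqref{gauss} the module $M_0$ is generated by $g$, with the defining relations
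\[T_0^{-1}x_1g=q^{\frac12}u_0g,\qquad T_ig=t_ig\quad(i\ge1).\]
The isomorphism $\psi\circ\iota$ maps $T_i$ to $T_i^\sigma$, $Z_i$ to $\gamma_i$, and $T_0^{-1}x_1$ to $U_\sigma\gamma_1(T_0^\sigma)^{-1}U_\sigma^{-1}$. Formula \eqref{gauss} for $\alpha_{\sigma\tau}$ gives $\gamma_1(T_0^\sigma)^{-1}G_{\sigma\tau}=q^{\frac12}u_0G_{\sigma\tau}$. Thus $G_{\sigma\tau}$ satisfies the images of the defining relations. The resulting module map sends $p(Z)g$ to $p\,G_{\sigma\tau}$. In other words,
\[G_{\sigma\tau}L(\iota(h)v)=\psi(h)(G_{\sigma\tau}Lv)\qquad(h\in\cH,\ v\in M_0).\]
For generic $\gamma$ this expresses $\phi_\gamma\circ\iota(h)$ as a finite linear combination of the $\phi_{w\gamma}$ ($w\in\cW$). Applying the linear map $\phi\mapsto f_\phi$ and Proposition \ref{fourier}{\bf b)}, we get $h_x\fK=\psi(h)_\gamma\fK$.
\end{proof}

\section{Regular parameters}

\subsection{The constant term}
To go back from functions to functionals we have to integrate against $\Delta_\tau$. The obstruction is the analytic function
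\[\Omega(\alpha)=\prod_{j=1}^n\Biggl(\frac{(qt^{2j})_\infty}{(qt^2)_\infty}\prod_{s}(st^{2j-2})_\infty\Biggr)\]
on $\cP$, where $s$ runs through $qab,\ ac,\ bc,\ qa/d,\ qb/d,\ qc/d$. We have $\Omega(\alpha_\sigma)=\Omega(\alpha)$, since $\sigma$ interchanges $bc$ with $qa/d$ and fixes the other four numbers.

\begin{Def}
We call $\alpha\in\cP$ regular if $\Omega(\alpha)\ne0$, and singular otherwise.
\end{Def}

We say that a functional $\langle\cdot\rangle$ is \emph{invariant} if $\langle(hF)F'\rangle=\langle F\,\iota_\tau(h)F'\rangle$ for all $h\in\cH_\tau$.

\begin{prop}\label{constant}
{\bf a)} For regular $\alpha$ there is a continuous invariant functional $\langle\cdot\rangle$ on $\cO$ such that $\langle D_NF\rangle=\CT(D_NF\Delta_\tau)$ for large $N$.\\
{\bf b)} For singular $\alpha$ there is a nonzero invariant functional on $\cA$ which vanishes on $D_N\cA$ for large $N$.
\end{prop}
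\begin{proof}
Each $\nu_\beta^\tau$ is by definition a product of one or two factors $1-sx^\lambda$. Let $\cP_N\subset\cP$ be the set on which $|s|<1$ for all $\beta\in R_+$ with $\beta(0)\ge N$. These sets are open and connected, and they exhaust $\cP$.

On $\cP_0$ we put $\langle F\rangle=\CT(F\Delta_\tau)$. This functional is invariant by Cauchy's theorem, because $((T_j^\tau F)F'-F\,T_j^\tau F')\Delta_\tau$ changes sign under $r_j$ and has no poles between $\mathbb T^n$ and $r_j\mathbb T^n$. Symmetrization expresses $\langle1\rangle$ as Gustafson's integral \cite{G} times $|W_0|^{-1}\sum_{w\in W_0}t_w^2$, see \cite[\S4.5]{S2}. The result is
\begin{equation}\label{gustafson}
\Omega(\alpha)\langle1\rangle=\prod_{j=1}^n\frac{(qabct^{2(n+j-2)}/d)_\infty}{(q)_\infty},\qquad abc/d=t_n^2u_0^2.
\end{equation}
We claim that $\Omega\langle F\rangle$ extends analytically to $\cP$ for each Laurent polynomial $F$ with coefficients in $\cR$.

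Let $\mathcal E$ be the union of the connected hypersurfaces $t_nu_0t^jq^{m/2}=\pm1$, with $0\le j\le2n-2$ and $m\ge1$. At a point outside $\mathcal E$ we have $s_\lambda^\tau\ne s_0^\tau$ for all $\lambda\ne0$. Indeed, by (H3) the $i$th coordinates differ if $\lambda_i<0$, and the products of the coordinates differ if all $\lambda_i\ge0$. So a suitable finite product $p(Y^\tau)$ of factors $Y_i^\tau-s_{\lambda,i}^\tau$ maps $F$ to a constant $\zeta\in\cR$, while $p(s_0^\tau)\ne0$ at the given point. By invariance,
\begin{equation}\label{project}
p(s_0^\tau)\langle F\rangle=\zeta\langle1\rangle.
\end{equation}
Thus $\Omega\langle F\rangle$ is meromorphic on $\cP$, with poles at most along components of $\mathcal E$.

Each component of $\mathcal E$ contains a point at which $0<q,t<1$ and no product of two of the numbers $a,b,c,q/d$, equal or not, is a positive real number. At such a point there is a curve $\mathcal T=\{\varrho(\theta)e^{i\theta}\}$, with $\varrho(-\theta)=1/\varrho(\theta)>0$, which encloses these four numbers. Multiplying $t_n$ and $u_0$ by $s\in(0,1]$ multiplies the four numbers by $s$. Since $\mathcal T$ is star-shaped and stable under inversion, $\Delta_\tau$ has no poles on $\mathcal T^n$ along this path. For small $s$ the path lies in $\cP_0$, and $\mathcal T$ can be deformed into $\mathbb T$ through the curves with radii $\varrho^u$, $0\le u\le1$. So integration over $\mathcal T^n$ continues $\langle F\rangle$ analytically to the chosen point. Hence no component of $\mathcal E$ is polar, and the claim follows.

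By analytic continuation, $\Omega\langle\cdot\rangle$ is invariant at every point of $\cP$, and
\begin{equation}\label{onPN}
\Omega\langle D_NF\rangle=\Omega\CT(D_NF\Delta_\tau)\qquad\text{on }\cP_N.
\end{equation}

{\bf a)} It remains to extend the functional from $\cA$ to $\cO$. Let $\alpha\in\cP_N$. Choose $\lambda$ such that $\langle D_Nx^\lambda\rangle$ is not identically zero, and choose $p$ as above with $p(Y^\tau)(D_Nx^\lambda)=\zeta$. Then $\zeta\ne0$ by \eqref{project}, and on $\cP_N$ we have
\[\zeta\,\Omega\langle F\rangle=\Omega\CT\bigl(D_Nx^\lambda\Delta_\tau\cdot\iota_\tau(p(Y^\tau))F\bigr).\]
The right hand side is bounded, locally uniformly in the parameters, by a multiple of the supremum of $|F|$ on a compact set. The maximum principle, applied on a small disc through $\alpha$ on whose boundary $\zeta\ne0$, gives such a bound for $\Omega\langle F\rangle$ at $\alpha$.

{\bf b)} The right hand side of \eqref{gustafson} does not vanish identically on any component of $\Omega=0$. So there is an analytic curve through $\alpha$ inside $\Omega=0$ along which $\Omega\langle\cdot\rangle$ is not identically zero. By \eqref{onPN}, its first nonzero Taylor coefficient at $\alpha$ has the required properties.
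\end{proof}

For regular $\alpha$ and $f\in\cO\Gamma$ we define a functional on $M_k$ by $\phi_f(v)=\langle fv/\Gamma g\rangle$.

\begin{lem}\label{inverse}
Let $\alpha$ be regular. The map $f\mapsto\phi_f$ is injective, and $\phi_{hf}=\phi_f\circ\iota(h)$ for $h\in\cH$. If $\phi$ is moderate and $f=f_\phi$ lies in $\cO\Gamma$, then $\phi_f=\phi$.
\end{lem}
\begin{proof}
The first two statements follow from Proposition \ref{constant}{\bf a)}, \eqref{iota} and \eqref{conj}. Together with Proposition \ref{fourier} they show that $\phi_f$ and $\phi$ agree on $\cH D_NM_k$ for large $N$. So it suffices to prove that $\cH_\tau D_N\cA=\cA$.

For the symmetric form $\langle pp'\rangle$ on $\cA$, no nonzero element is orthogonal to $D_N\cA$. The algebra $H_\tau$ acts locally finitely on $\cA$. Let $\cA_s$ and $\cA'_s$ ($s\in X$) be the generalized eigenspaces of the $Y_i^\tau$ and of the $\iota_\tau(Y_i^\tau)$. The $\cA_s$ are finite-dimensional by (H3), because $|q|<1$. Since $\cA_s$ is orthogonal to $\cA'_{s'}$ for $s\ne s'$, the form identifies $\cA'_s$ with the dual of $\cA_s$. A proper submodule of $\cA$ therefore has a nonzero orthogonal complement, and it cannot contain $D_N\cA$.
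\end{proof}

With the product of the functionals for $\alpha$ and $\alpha_\sigma$, the lemma holds on $X\times X$ as well.

\subsection{The spectral problem}
For $\gamma\in X$ we consider the equations
\begin{equation}\label{eigen}
Y_if=\gamma_i^{-1}f\qquad(i=1,\dots,n).
\end{equation}
Put $C_+=\sum_{w\in W_0}t_wT_w$. It maps all functions to $W_0$-invariant functions.

\begin{thm}\label{spectral}
Let $\Theta$ be a theta function of degree $k$.\\
{\bf a)} If $\alpha$ is regular, then for every $\gamma\in X$ the solutions of \eqref{eigen} in $\cO G_\tau/\Theta$ form a space of dimension $(2k+1)^n$. For $k=0$ it is spanned by $G_\tau\fF(\gamma,\cdot)$, and $\langle\fF(\gamma,\cdot)\rangle=1$.\\
{\bf b)} If moreover $\sum_{w\in W_0}t_w^2\ne0$, then the $W_0$-invariant $f\in\cO G_\tau/\Theta$ with $z(Y)f=z(\gamma)f$ for all $z\in\cA_+$ also form a space of dimension $(2k+1)^n$.\\
{\bf c)} If $\alpha$ is singular, then for some $\gamma\in X$ the equations \eqref{eigen} have two linearly independent solutions in $\cO G_\tau$.
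\end{thm}
\begin{proof}
{\bf a)} By Lemma \ref{moderate}, Proposition \ref{fourier} and Lemma \ref{inverse}, the map $f\mapsto\phi_f$ identifies
\[\{f\in\cO\Gamma\,|\,z(Y)f=z(\gamma)f\text{ for all }z\in\cA_+\}\]
with the dual of $M_k[\gamma]$. The solutions of \eqref{eigen} correspond to the functionals with $\phi\circ Z_i=\gamma_i\phi$. Now apply Proposition \ref{free}. For $k=0$ we get $\langle\fF(\gamma,\cdot)\rangle=\phi_\gamma(g)=1$.

{\bf b)} By the same identification, the dimension is the trace of the idempotent $C_+/\sum_wt_w^2$ on $M_k[\gamma]$. This integer depends continuously on $(\alpha,\gamma)$, which ranges over a connected set. At $\alpha=\mathbf 1$ and for generic $\gamma$, the $W_0$-module $M_k[\gamma]$ is the tensor product of $V_k$ with the regular representation. So the trace is $\dim V_k$.

{\bf c)} Let $\alpha_0$ be singular. By Proposition \ref{constant}{\bf b)}, $D_NM_0$ lies in a proper submodule of $M_0$ for large $N$. The image of this submodule under $L$ is a proper ideal of $\cA$, so it has a zero $\gamma_0$. By \eqref{represent} the point $(\alpha_0,\gamma_0)$ belongs to the analytic set
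\[\mathcal B=\{(\alpha,\gamma)\in\cP\times X\,|\,\fF_\alpha(\gamma,\cdot)=0\}.\]
By {\bf a)} this set lies in $\{\Omega=0\}\times X$. By Proposition \ref{exist} it contains no set $\{\alpha\}\times X$. So it has codimension at least two.

Let $y\in X$ be arbitrary. The zero set of $(\alpha,\gamma)\mapsto\fF_\alpha(\gamma,y)$ has codimension at most one at $(\alpha_0,\gamma_0)$. It therefore contains an analytic curve through this point which is not contained in $\mathcal B$. Let $F\in\cO$ be the first nonzero Taylor coefficient of $\fF_\alpha(\gamma,\cdot)$ along the curve. Then $G_\tau F$ solves \eqref{eigen} at $(\alpha_0,\gamma_0)$, and $F(y)=0$. Since $y$ was arbitrary, the solution space cannot be one-dimensional.
\end{proof}

\subsection{The kernels for regular parameters}

\begin{prop}\label{regular}
Formula \eqref{main} holds for regular $\alpha$.
\end{prop}
\begin{proof}
Let $(k,l)\ne(0,0)$. By Lemma \ref{inverse} on $X\times X$, the map $K\mapsto\phi_K$ embeds $\cK_\alpha(\Theta'\Theta)$ in the space of invariant forms. By Proposition \ref{forms} this space has dimension $\fd(k,l)$, and each of its elements $B$ is a specialization of an $\cR$-valued invariant form. By Lemma \ref{moderate} and Proposition \ref{fourier}, the function $K=f_B$ lies in $\cK_\alpha(\Theta'\Theta)$. We have $\phi_K=B$ by Lemma \ref{inverse}, so the embedding is onto.

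Now let $K\in\cK_\alpha(1)$. By Theorem \ref{spectral}{\bf a)} we have $K=\zeta(\gamma)\fK$, where $\zeta(\gamma)=\langle K(\gamma,\cdot)/G_{\sigma\tau}(\gamma)G_\tau\rangle$ is analytic. As $K$ and $\fK$ are both kernels, $T_j^\sigma(\zeta\fK)=\zeta\,T_j^\sigma\fK$ for $0\le j\le n$. This means that $r_j\zeta=\zeta$. So $\zeta$ is $\cW$-invariant, and it is constant by Liouville's theorem.
\end{proof}

\begin{cor}\label{duality}
For all $\alpha\in\cP$ we have $\fK(\gamma,x)=\fK_\sigma(x,\gamma)$.
\end{cor}
\begin{proof}
For regular $\alpha$ both sides lie in the one-dimensional space $\cK_\alpha(1)$. The product functional takes the value $\langle1\rangle_\sigma$ on $\fF(\gamma,x)$ and the value $\langle1\rangle$ on $\fF_\sigma(x,\gamma)$. By \eqref{gustafson} these values are equal and generically nonzero. The general case follows by continuity.
\end{proof}

\section{Contiguity}

\subsection{The annihilator of a kernel}
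Let $\mathcal D=\C(\gamma,x)\rtimes(\cW\times\cW)$, and let $J_\alpha\subset\mathcal D$ be the left ideal generated by the elements $h_x-\psi(h)_\gamma$ ($h\in\cH$).

\begin{lem}\label{annihilator}
Let $K$ be a nonzero kernel for $\alpha$. Then $h_xK\ne0$ for all nonzero $h\in\cH$, and the annihilator of $K$ in $\mathcal D$ is $J_\alpha$.
\end{lem}
\begin{proof}
If $h_xK=0$, then $h_x(p(x)K)=\psi(p)_\gamma h_xK=0$ for all $p\in\cA$. So $h=0$ by Dedekind's lemma. By \eqref{intertwiner}, any element of $\mathcal D$ can be multiplied from the left by a nonzero Laurent polynomial so as to lie in $\cH_\sigma\otimes\cH$. It is then congruent modulo $J_\alpha$ to some $h_x$. If it annihilates $K$, then $h=0$.
\end{proof}

Consequently, a difference relation with rational coefficients which holds for $\fK$ holds for all kernels.

\subsection{Shift operators}
The numbers $a,b,c,d,\tilde a,t,q^{\frac12}$, subject to $q\tilde a^2=abcd$, determine $\alpha$ up to a common sign of $t_0,u_0,t_n,u_n$. We call $\alpha$ and $\alpha'$ \emph{adjacent} if they have the same $q^{\frac12}$ and $\alpha'$ arises from $\alpha$ by one of the following moves:
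\begin{enumerate}
\item[(A)] $(a,b,c,d,\tilde a,t)\mapsto(qa,qb,c,d,q\tilde a,q^{\frac12}t)$;
\item[(B)] the inverse of (A);
\item[(C)] $(a,b,c,d,\tilde a,t)\mapsto(a,c,b,d,\tilde a,t)$.
\end{enumerate}
In this subsection a prime on $\cH$, $Y$, $\Delta$, $D_N$, $\chi$ or $\fK$ refers to $\alpha'$. If $\alpha$ and $\alpha'$ are adjacent, then so are $\alpha_\sigma$ and $\alpha'_\sigma$. The Gaussians $G$, $G_\tau$ and $G_{\sigma\tau}$ are the same for $\alpha$ and $\alpha'$, and $\Delta'/\Delta$ is rational.

Put $C_-=\sum_{w\in W_0}\det(w)t_w^{-1}T_w$ and $\chi=x_1^{-n}x_2^{1-n}\cdots x_n^{-1}\prod_{\beta\in\Sigma_+}\nu_\beta$. We need three known results.
\begin{enumerate}
\item[(S1)] $C_-$ is a nonzero multiple of $\prod_{\beta\in\Sigma_+}c_\beta\cdot\sum_{w\in W_0}\det(w)w$, see \cite[\S5.5]{M}. In particular $\chi^{-1}C_-$ maps $\cO$ into $\cO^{W_0}$.
\item[(S2)] For the move (A) we have $z(Y)(\chi f)=\chi\,z(Y')f$ for $z,f\in\cA_+$. This is the generalized Weyl character formula, see \cite{S1} and \cite[\S5.8]{M}.
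\item[(S3)] For the move (C) we have $z(Y)f=z(Y')f$ for $z,f\in\cA_+$. Indeed, the monic symmetric Koornwinder polynomials \cite{Ko} are symmetric in $a,b,c,d$, and their eigenvalues depend only on $\tilde a,t,q$.
\end{enumerate}
These identities extend from generic parameters to all of $\cP$ by continuity. By Dedekind's lemma, (S2) and (S3) hold for all $W_0$-invariant meromorphic $f$. Put
\[S=\chi^{-1}C_-,\qquad S=\chi'C_+,\qquad S=C_+\]
for the moves (A), (B), (C), respectively. In each case $S$ preserves $\cO\Gamma$, and $z(Y')S=Sz(Y)$ for $z\in\cA_+$. Finally put
\[\pi_\gamma(y)=\prod_i(y_i-\gamma_i)\prod_{i<j}(y_i-\gamma_j)(y_i-\gamma_j^{-1}),\qquad P=\pi_\gamma(Y')S\in\mathcal D.\]
The operator $P$ acts on $x$ and is a Laurent polynomial in $\gamma$. It preserves the space $\cO(X\times X)\Gamma_\sigma(\gamma)\Gamma(x)$.

\begin{lem}\label{shift}
If $\alpha$ and $\alpha'$ are adjacent, then $P\fK=\zeta(\gamma)\fK'$ for a nonzero rational function $\zeta$.
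\end{lem}
\begin{proof}
The function $u=S_x\fK$ satisfies $z(Y')u=z(\gamma)u$ for $z\in\cA_+$. For generic $\gamma$ the polynomials $z(y)-z(\gamma)$ generate the ideal of the orbit $W_0\gamma$, and $\pi_\gamma$ vanishes at all points of this orbit except $\gamma^{-1}$. So $u(\gamma,\cdot)$ is a linear combination of the functions $\pi_{w\gamma}(Y')u(\gamma,\cdot)$ with $w\in W_0$, and $P\fK(\gamma,\cdot)$ solves \eqref{eigen} for $\alpha'$.

We have $u\ne0$ by Lemma \ref{annihilator}. Since $\psi(C_\pm)=C_\pm^\sigma$, either $u$ or $u/\chi_\sigma(\gamma)$ is $W_0$-invariant in $\gamma$. If $P\fK$ were zero, then all $\pi_{w\gamma}(Y')u(\gamma,\cdot)$ would therefore vanish, and so would $u$. Hence $P\fK\ne0$.

If $\alpha'$ is regular, Theorem \ref{spectral}{\bf a)} shows that $P\fK(\gamma,x)\fK'(\gamma,y)$ is symmetric in $x$ and $y$. The moves are locally biholomorphic, so by continuity this holds for all $\alpha'$. Thus $P\fK=\zeta(\gamma)\fK'$ with $\zeta$ meromorphic and nonzero.

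It remains to show that $\zeta$ is rational. Restrict $\gamma$ to a relatively compact open set, and take $N$ large. By Proposition \ref{fourier},
\begin{equation}\label{coefficient}
\CT(D_Nv\Delta\cdot h_x\fK)=G_{\sigma\tau}L(\iota(h)D_Nv)\in\cA G_{\sigma\tau}\qquad(h\in\cH,\ v\in M_0),
\end{equation}
and likewise for $\alpha'$. By \eqref{intertwiner} there is a nonzero $D\in D'_N\cA$ such that $D(\Delta'/\Delta)P$ is a Laurent polynomial in $\gamma$ with coefficients in $D_N\cH$. By \eqref{coefficient}, both constant terms in
\[\CT(Dv\Delta'\cdot P\fK)=\zeta\,\CT(Dv\Delta'\fK')\]
lie in $\cA G_{\sigma\tau}$. The second one is nonzero for a suitable $v$.
\end{proof}

\begin{prop}\label{contiguity}
If $\alpha$ and $\alpha'$ are adjacent, then $\dim\cK_\alpha(\Xi)=\dim\cK_{\alpha'}(\Xi)$.
\end{prop}
\begin{proof}
We take $\Xi=\Theta'\Theta$. By Lemma \ref{shift}, $J_{\alpha'}\zeta^{-1}P$ annihilates $\fK$, so it lies in $J_\alpha$ by Lemma \ref{annihilator}. Hence $K\mapsto K'=\zeta^{-1}PK$ maps kernels for $\alpha$ to kernels for $\alpha'$. This map is injective by Lemma \ref{annihilator}, because $\zeta^{-1}P\notin J_\alpha$.

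Let $K\in\cK_\alpha(\Xi)$. Then every component of the polar divisor of $K'/\Gamma_\sigma\Gamma$ has the form $E\times X$, with $E$ a hypersurface in the variable $\gamma$. Now apply Lemma \ref{shift} to $\alpha_\sigma$ and $\alpha'_\sigma$. By Corollary \ref{duality} this gives $\fK'=\tilde\zeta(x)^{-1}\tilde P\fK$, with $\tilde P$ acting on $\gamma$. By Lemma \ref{annihilator} we also have $K'=\tilde\zeta(x)^{-1}\tilde PK$. So every component of the polar divisor has the form $X\times E$ as well, and there are no poles.

Thus $\cK_\alpha(\Xi)$ embeds in $\cK_{\alpha'}(\Xi)$. Adjacency is symmetric, which gives the opposite inequality.
\end{proof}

\section{The classification of the kernels}

\subsection{The poles of a kernel}

\begin{prop}\label{poles}
Every kernel for $\alpha$ lies in $\cK_\alpha(\Xi)$ for some theta function $\Xi$.
\end{prop}
\begin{proof}
Let $K\ne0$ be a kernel. By (H1), the space $(\cH_\sigma\otimes\cH)K$ is spanned over the Laurent polynomials in $(\gamma,x)$ by the finitely many functions $(T_w)_xK$, $w\in W_0$. For an irreducible hypersurface $E\subset X\times X$, let $m(E)\in\Z$ be the largest pole order along $E$ in this space. Let $o(E)$ be the order of vanishing of $\prod_{\beta\in R_+}\nu_\beta^\sigma(\gamma)\nu_\beta(x)$ along $E$. By \eqref{intertwiner},
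\[m(wE)\le m(E)+o(E)\qquad(w\in\cW\times\cW).\]
Each orbit of hypersurfaces has a member which meets a fixed compact set, and only finitely many hypersurfaces meeting that set have $m(E)+o(E)>0$. So the poles of $K$ have bounded order and lie in finitely many orbits.

Each of these orbits is locally finite. This is clear from the form of the $\nu_\beta$ if $o$ is nonzero somewhere on the orbit. Otherwise $m$ is constant and positive on the orbit, which then lies in the polar set of the functions $(T_w)_xK$. So the union of the orbits is the inverse image of a hypersurface in $(X/\cW)^2$.

Now $X/\cW$ is the $n$th symmetric power of the quotient of the elliptic curve $\C^\times/q^\Z$ by inversion. It is therefore a projective space $\mathbb P^n$, and its homogeneous coordinates are theta functions of degree one. By Chow's theorem the hypersurface is the zero set of a bihomogeneous polynomial. A sufficiently high power of this polynomial gives $\Xi$.
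\end{proof}

\subsection{The main theorem}

\begin{thm}\label{mainthm}
Let $0<|q|<1$, and let $t_0,u_0,t_n,u_n,t\in\C^\times$ be arbitrary.\\
{\bf a)} For every theta function $\Xi$ of bidegree $(k,l)$,
\[\dim\cK_\alpha(\Xi)=\binom{n+2kl+k+l}{n}.\]
{\bf b)} Every meromorphic kernel for $\alpha$ lies in one of these spaces.\\
{\bf c)} The space $\cK_\alpha(1)$ is spanned by $\fK(\gamma,x)=G_{\sigma\tau}(\gamma)G_\tau(x)\fF(\gamma,x)$. The function $\fF$ is jointly analytic in $(\alpha,\gamma,x)$, and $\fF(\gamma,x)=\fF_\sigma(x,\gamma)$.
\end{thm}
\begin{proof}
The sequence of moves (A), (C), (A), (C) maps $(a,b,c,d,t)$ to $(q^2a,qb,qc,d,qt)$. After enough repetitions, $t$ and the six numbers $s$ in the definition of $\Omega$ have modulus less than one, so the parameters are regular. Part {\bf a)} now follows from Propositions \ref{contiguity} and \ref{regular}. Part {\bf b)} is Proposition \ref{poles}. Part {\bf c)} follows from {\bf a)}, Proposition \ref{exist} and Corollary \ref{duality}.
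\end{proof}

\begin{rem}
{\bf a)} The products $\fK\,\Xi'/\Xi$, with $\Xi'$ of the same bidegree as $\Xi$, span a subspace of dimension $\binom{n+k}n\binom{n+l}n$. It is all of $\cK_\alpha(\Xi)$ if and only if $kl=0$.

{\bf b)} The constant function solves \eqref{eigen} for $\gamma=s_0^{-1}$. So Theorem \ref{spectral}{\bf a)} gives $G_\tau\fF(s_0^{-1},\cdot)=1/\langle G_\tau^{-1}\rangle$ on $\cP_0$. This integral is the case $q/d=0$ of \eqref{gustafson}, whence
\[\fK(s_0^{-1},x)=\prod_{j=1}^n\frac{(q,\,qt^{2j},\,qabt^{2j-2},\,act^{2j-2})_\infty}{(qt^2,\,qt^{2-2j}/ad)_\infty}.\]
The normalized Cherednik kernel $\mathfrak E$ of \cite[\S6]{S2} is the quotient of $\fK$ by this product. This gives its meromorphic continuation in all six parameters.

{\bf c)} Theorem 5.17 of \cite{S2} has a second part, for the inverted parameters $\alpha_\ddagger$. Let $w_0\in W_0$ be the longest element. One checks on the generators $x_1,T_0,\dots,T_n$ that $\omega(h)=(T_{w_0}^\sigma)^{-1}\psi(h)T_{w_0}^\sigma$, and that inversion of $\gamma$ and $x$ turns $\psi$ into $\omega_\ddagger$. So applying $(T_{w_0}^{\ddagger\sigma})_\gamma$ to $K(\gamma^{-1},x^{-1})$ gives a bijection from the kernels for $\alpha$ onto those for $\alpha_\ddagger$, which preserves the conditions on the poles. Parts {\bf a)} and {\bf b)} of Theorem \ref{mainthm} therefore hold for $\alpha_\ddagger$ as well.
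\end{rem}

\subsection{Difference Fourier transforms}
A linear map $\mathcal F:M_k\to\cO\Gamma_\sigma$ with $\mathcal F\circ h=\psi(\iota(h))\circ\mathcal F$ for all $h\in\cH$ is a difference Fourier transform in the sense of \cite[\S3]{S2}.

\begin{cor}
Let $\alpha$ be regular and $(k,l)\ne(0,0)$. Every such transform has the form $(\mathcal Fv)(\gamma)=\phi_{K(\gamma,\cdot)}(v)$ for a unique $K\in\cK_\alpha(\Theta'\Theta)$. In particular the transforms form a space of dimension $\fd(k,l)$.
\end{cor}
\begin{proof}
By Lemma \ref{inverse} the formula embeds $\cK_\alpha(\Theta'\Theta)$ in the space of transforms. By the same lemma for $\alpha_\sigma$, the formula $B(v,v')=\phi_{\mathcal Fv}(v')$ embeds the space of transforms in the space of invariant forms. The first and the last of these three spaces have dimension $\fd(k,l)$.
\end{proof}

\end{document}
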